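\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{``Second-Order Plant'' + ``First-Order Multiplier'' Systems for Global Tracking of Lossless Robot Manipulators by Linear Position Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A standard way to make a robot follow a trajectory without measuring velocities is to combine a feedforward torque with a PD feedback whose derivative comes from a first-order linear filter. This controller is known to be semiglobally stable, and globally stable when the joints have viscous friction. We prove that it is uniformly globally asymptotically stable without friction, for any number of joints, once the gains and the filter bandwidth exceed thresholds that do not depend on the initial state. Global convergence is retained when the inertial parameters are unknown and are adapted. A global theorem for frictionless systems had been announced for a variant whose feedforward is evaluated at the measured position. We disprove it with a system on which that variant has an unbounded solution for every choice of gains.
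\end{abstract}

\section{Introduction}
Rigid robot manipulators, and many other fully actuated mechanisms, obey the Euler--Lagrange equation
\begin{equation}\label{plant}
M(q)\ddot q+C(q,\dot q)\dot q+\nabla U(q)=u,
\end{equation}
where $q\in\R^n$ is the position, $M$ the inertia matrix, $C$ the Coriolis matrix, $U$ the potential energy and $u$ the control. The system is called lossless because it has no friction term. Given a reference $q_d(t)$, the position-feedback tracking problem is to drive $e=q-q_d$ and $\dot e$ to zero without measuring $\dot q$. See \cite{KSL} for background.

The simplest candidate is
\begin{equation}\label{ctrl}
u=v-k_pe-k_d\vartheta,\qquad \vartheta=\beta(e-z),\qquad \dot z=\vartheta ,
\end{equation}
where $\vartheta$ is the ``dirty derivative'' of $e$ with bandwidth $\beta$, and $v$ is the precomputed torque
\begin{equation}\label{ud}
u_d=M(q_d)\ddot q_d+C(q_d,\dot q_d)\dot q_d+\nabla U(q_d).
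\end{equation}
The feedback in \eqref{ctrl} is linear, acts joint by joint, and contains no model of the plant. For constant references and with gravity compensation, Berghuis and Nijmeijer \cite{BN} and Kelly \cite{Kelly} showed that such a filter gives global stability. For moving references, Santib\'a\~nez and Kelly \cite{SK} proved global stability with the true velocity error in place of $\vartheta$. When the reference moves and the velocity is not measured, the quadratic growth of the Coriolis forces limits the classical arguments to local or semiglobal conclusions \cite{NT,LO}: the gains must grow with the initial state. This limitation need not be an artifact of the proofs. For PID regulation with scalar gains, Zhao et al.\ \cite{ZZG} recently constructed a manipulator that no tuning regulates globally.

Global tracking has been achieved with nonlinear feedback. Zhang et al.\ \cite{ZDQD} gave an adaptive design with a nonlinear filter and nonlinear gains. Romero et al.\ \cite{ROS} obtained global exponential stability with a model-based, dynamically scaled observer of the type introduced in \cite{AOV}. For the linear controller \eqref{ctrl} with $v=u_d$, the strongest result we know is due to Nunes and Hsu \cite{NH}. They proved uniform global asymptotic stability under the assumption that the joints have viscous friction. For lossless systems, Lor\'ia \cite{Loria13} (see also \cite{Loria16}) considered \eqref{ctrl} with
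\begin{equation}\label{vL}
v=M(q)\ddot q_d+C(q,\dot q_d)\dot q_d+\nabla U(q)
\end{equation}
and asserted uniform global asymptotic stability under a condition on the gains, as the solution of a problem that had been open for about 25 years. We show below that this assertion is false. Thus the question remains whether a linear filter suffices for global tracking of lossless systems.

We answer it affirmatively. The closed loop resembles the mixed-order system
\begin{equation}\label{hhf}
\ddot x+\gamma\dot x=-\beta(t)\nabla_x\mathcal L(x,\lambda),\qquad
\dot\lambda=\beta(t)\nabla_\lambda\mathcal L(x+\delta\dot x,\lambda),
\end{equation}
proposed by He, Hu and Fang \cite{HHF} for linearly constrained convex minimization, with $\mathcal L$ an augmented Lagrangian. Its multiplier is of first order and is driven by an extrapolated point. As a result, the coupling terms cancel in an energy function, and the velocity can be removed from the multiplier equation by partial integration. Both features have counterparts for the moving constraint $q=q_d(t)$, and we borrow from \cite{HHF} a time scaling of the first-order equation. We obtain the following results.
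\begin{itemize}
\item[(a).] For every system \eqref{plant} with the usual bounds and every reference that is bounded with three derivatives, the controller \eqref{ctrl} with $v=u_d$ is uniformly globally asymptotically stable for suitable constants $k_p,k_d$ and all large $\beta$. If $\beta=\beta(t)$ increases to infinity, however slowly, all solutions converge and the threshold on $\beta$ need not be known.
\item[(b).] The closed loop tolerates errors in the feedforward torque. With a second first-order multiplier, it achieves global asymptotic tracking for unknown inertial parameters and arbitrary initial states of plant and controller.
\item[(c).] There is a system with two degrees of freedom on which \eqref{ctrl} with \eqref{vL} has an unbounded solution for all constants $k_p,k_d,\beta>0$. The same system shows that the bound on the third derivative in (a) cannot be dropped, and that our estimate of the transient time has the right order.
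\end{itemize}
Sections II, III and IV prove (a), (b) and (c), respectively. Section V concludes.

\section{``Second-order plant'' + ``first-order multiplier'' system}
Throughout Sections II and III we assume the following.
\begin{itemize}
\item[(A1)] $M$ and $U$ are $C^2$ with bounded first and second derivatives, $M$ is symmetric, and $m_1I\preceq M(q)\preceq m_2I$ with $m_1>0$. We normalize $U(0)=0$.
\item[(A2)] $q_d$ is $C^3$ on $[t_0,+\infty)$, and $q_d,\dot q_d,\ddot q_d,q_d^{(3)}$ are bounded.
\item[(A3)] $\beta:[t_0,+\infty)\to(0,+\infty)$ is $C^1$ and $0\le\dot\beta\le\beta$.
\end{itemize}
Assumption (A1) holds for all serial manipulators with revolute joints, and (A3) includes every constant $\beta$. The matrix $C$ is defined by the Christoffel symbols of $M$. Hence $C(q,b)$ is linear in $b$, it is bounded and Lipschitz in $q$ uniformly for $\|b\|\le1$, and
\begin{equation}\label{skew}
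\tfrac{d}{dt}M(q)=C(q,\dot q)+C(q,\dot q)^T .
\end{equation}
In particular, $u_d$ and $\dot u_d$ are bounded.

With $\zeta=e-z$, the closed loop is
\begin{equation}\label{loop}
\begin{cases}
M(q)\ddot q+C(q,\dot q)\dot q=F:=v-\nabla U(q)-k_pe-k_d\vartheta,\\
\dot\zeta=\dot e-\vartheta,\qquad \vartheta=\beta(t)\zeta .
\end{cases}
\end{equation}
To compare it with \eqref{hhf}, take $\beta$ constant. The feedback force $\lambda=k_pe+k_d\vartheta$ then satisfies
\[
\dot\lambda=k_p\beta\,\nabla_\lambda\mathcal L(e+\delta\dot e,\lambda),\qquad
\mathcal L(e,\lambda)=\ip{\lambda}{e}-\frac{\|\lambda\|^2}{2k_p},\qquad \delta=\frac{k_d}{k_p}+\frac1\beta .
\]
So $\lambda$ is a regularized multiplier for the constraint $e=0$, and \eqref{ctrl} is the velocity-free form of its equation.

We measure the error by
\[
X(t)=\big(\|e\|^2+\|\dot e\|^2+\beta(t)\|\zeta\|^2\big)^{1/2}.
\]
Let $T=\frac12\ip{\dot q}{M(q)\dot q}$ and $p=M(q)\dot q$. By \eqref{skew},
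\begin{equation}\label{Tp}
\dot T=\ip{\dot q}{F},\qquad \dot p=F+C(q,\dot q)^T\dot q .
\end{equation}
In any dimension, put $S(x)=\sqrt{1+\|x\|^2}$ and $h(x)=\nabla S(x)=x/S(x)$. Then
\begin{equation}\label{h}
\|h\|\le1,\quad \|Dh\|\le1,\quad \ip{h(x)}{x}\ge\max\{S(x)-1,\|h(x)\|^2\},\quad \min\{1,\|x\|\}\le\sqrt2\,\|h(x)\|.
\end{equation}

\begin{proposition}\label{exist}
If $v(t)$ is continuous and bounded, then \eqref{loop} has a unique solution on $[t_0,+\infty)$ for every initial state.
\end{proposition}
\begin{proof}
The vector field is locally Lipschitz in the state. By \eqref{Tp}, the function $Q=1+T+\|e\|^2+\|\zeta\|^2$ satisfies $\dot Q\le c(1+\beta(t))Q$ for some constant $c$. This excludes escape in finite time.
\end{proof}

The main step is an ultimate bound that depends neither on the initial state nor on $\beta$. With Section III in mind, we prove it for a class of signals $v$. We call a continuous signal $v$ \emph{admissible} along a solution, with constant $c_v$, if there is a $C^1$ function $\Psi(t)$ such that
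\begin{equation}\label{adm}
\|v\|\le c_v,\qquad |\Psi|\le c_v\|\zeta\|,\qquad
\ip{v}{\dot\zeta}\le\dot\Psi+c_v\|\zeta\|(1+\|\vartheta\|).
\end{equation}
If $\|v\|\le c_v$ and $\|\dot v\|\le c_v$, then \eqref{adm} holds with $\Psi=\ip{v}{\zeta}$. In particular, $u_d$ is admissible.

For the rest of this section, constants depend only on the bounds in (A1) and (A2) and on $k_p,k_d,c_v$. \emph{They never depend on $\beta$, on $t_0$ or on the solution.} The letter $c$ denotes a positive constant of this kind that may change from line to line.

\begin{lemma}\label{ultimate}
Let $k_p,k_d>0$. There are constants $\beta_1,B\ge1$ such that, if $\beta(t_0)\ge\beta_1$ and $v$ is admissible along a solution of \eqref{loop}, then
\begin{align*}
X(t)^2&\le B\big(1+X(t_0)^2\big)&&\text{for } t\ge t_0,\\
X(t)^2&\le B&&\text{for } t\ge t_0+B\big(1+X(t_0)^2\big).
\end{align*}
\end{lemma}
\begin{proof}
We have $\beta(t)\ge\beta_1\ge1$, and so $\|\zeta\|\le\|\vartheta\|$.

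\emph{Step 1: the mechanical energy.} Define
\[
\mathcal E_0=T+U(q)+\frac{k_p}2\|e\|^2+\frac{k_d\beta}2\|\zeta\|^2+k_p\ip{q_d}{z}-\Psi .
\]
By \eqref{Tp}, $\frac d{dt}(T+U)=\ip{\dot e}{u}+\ip{\dot q_d}{u}$. Since $\dot e=\vartheta+\dot\zeta$, $e=z+\zeta$ and $\dot z=\vartheta$,
\begin{align*}
\ip{\dot e}{u}&=\ip{v}{\vartheta}+\ip{v}{\dot\zeta}-k_d\|\vartheta\|^2+\frac{k_d\dot\beta}2\|\zeta\|^2
-\frac d{dt}\Big(\frac{k_p}2\|e\|^2+\frac{k_d\beta}2\|\zeta\|^2\Big),\\
\ip{\dot q_d}{u}&=\ip{\dot q_d}{v-k_p\zeta-k_d\vartheta}+k_p\ip{q_d}{\vartheta}-k_p\frac d{dt}\ip{q_d}{z}.
\end{align*}
Adding these identities and using \eqref{adm}, (A2), (A3) and $\|\zeta\|=\|\vartheta\|/\beta$, we get
\begin{equation}\label{E0}
\dot{\mathcal E}_0\le-\Big(k_d-\frac c\beta\Big)\|\vartheta\|^2+c(1+\|\vartheta\|)\le-\frac{k_d}2\|\vartheta\|^2+c,
\end{equation}
provided $\beta_1$ is large. Neither $\dot q$ nor $e$ appears on the right-hand side.

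\emph{Step 2: a weighted cross term.} For a number $\nu\in(0,1]$ to be fixed, define
\[
N=T+S(e),\qquad \phi=\frac{\beta^2}{\beta^2+N},\qquad G=\ip{\nu h(e)-\zeta}{p},\qquad \mathcal E_1=\phi G .
\]
Until $\nu$ is fixed, $c$ is independent of $\nu$. Note that $N\ge1+T$ and $\|F\|\le c(S(e)+\|\vartheta\|)$. From \eqref{Tp} and $\dot\zeta=\dot q-\dot q_d-\vartheta$,
\[
\dot G=-2T+\ip{\dot q_d+\vartheta}{p}+\nu\ip{Dh(e)\dot e}{p}+\nu\ip{h(e)}{\dot p}-\ip{\zeta}{\dot p}.
\]
By Young's inequality, \eqref{Tp} and \eqref{h}, the last four terms satisfy
\begin{align*}
\ip{\dot q_d+\vartheta}{p}&\le\tfrac12T+c(1+\|\vartheta\|^2),&
\nu\ip{Dh(e)\dot e}{p}&\le c\nu T+c,\\
\nu\ip{h(e)}{\dot p}&\le-\nu k_pS(e)+c\nu T+c(1+\|\vartheta\|),&
-\ip{\zeta}{\dot p}&\le c\|\zeta\|N+c\|\vartheta\|^2 .
\end{align*}
Next, $\dot N=\ip{\dot q}{F}+\ip{h(e)}{\dot e}$, so $|\dot N|\le c(1+\|\dot q\|)(S(e)+\|\vartheta\|)$. Since $S(e)\le N$ and $\|\vartheta\|\le\beta^2\|\zeta\|$,
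\[
\frac{|\dot\phi|}{\phi}=\frac{|2N\dot\beta/\beta-\dot N|}{\beta^2+N}\le c(1+\|\dot q\|)(1+\|\zeta\|).
\]
Together with $|G|\le c(\nu+\|\zeta\|)\|\dot q\|$, this gives
\[
|\dot\phi G|\le c\phi\big(1+\nu T+(\|\zeta\|+\|\zeta\|^2)N\big).
\]
Therefore, for a constant $c_0$ independent of $\nu$,
\[
\dot{\mathcal E}_1\le\phi\Big[-\big(\tfrac32-c_0\nu\big)T-\nu k_pS(e)+c_0(\|\zeta\|+\|\zeta\|^2)N+c_0(1+\|\vartheta\|^2)\Big].
\]
Fix $\nu$ with $c_0\nu\le\frac12$ and let $a=\frac12\min\{1,\nu k_p\}$. The first two terms in the bracket add up to at most $-2aN$. Moreover, $c_0\|\zeta\|\le a+c\|\zeta\|^2$. The weight satisfies $\phi\le1$ and $\phi N\le\beta^2$, whence $\phi N\|\zeta\|^2\le\|\vartheta\|^2$. We conclude that
\begin{equation}\label{E1}
\dot{\mathcal E}_1\le-a\phi N+c_1(1+\|\vartheta\|^2)
\end{equation}
for some constant $c_1$.

\emph{Step 3: the combined energy.} The sum $T+\frac{k_p}2\|e\|^2+\frac{k_d\beta}2\|\zeta\|^2$ lies between $c^{-1}X^2-c$ and $c(1+X^2)$. The other terms of $\mathcal E_0$ are bounded in absolute value by $c(1+X)$, and $|\mathcal E_1|\le c(1+X^2)$. Hence we can fix a small $\kappa\in(0,k_d/(4c_1)]$ and a large $c_2$ such that
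\begin{equation}\label{equiv}
\mathcal E=\mathcal E_0+\kappa\mathcal E_1+c_2\quad\text{satisfies}\quad c^{-1}(1+X^2)\le\mathcal E\le c(1+X^2).
\end{equation}
By \eqref{E0}, \eqref{E1} and $\phi N\ge\frac12\min\{N,\beta^2\}$,
\[
\dot{\mathcal E}\le c-\frac{k_d}4\|\vartheta\|^2-\frac{\kappa a}2\min\{N,\beta^2\}\le c-c^{-1}\min\{N+\|\vartheta\|^2,\beta^2\}.
\]
Since $N\ge1$, we have $1+X^2\le c(N+\|\vartheta\|^2)^2$. Thus there are constants $c_3,c_4>0$ with
\[
\dot{\mathcal E}\le c_3-c_4\min\{\sqrt{\mathcal E},\beta^2\}.
\]
Let $c_5=(c_3+1)/c_4$ and enlarge $\beta_1$ so that $\beta_1^2\ge c_5$. Then $\dot{\mathcal E}\le-1$ whenever $\mathcal E\ge c_5^2$, and so
\[
\mathcal E(t)\le\max\{\mathcal E(t_0)-(t-t_0),\,c_5^2\}.
\]
Both claims now follow from \eqref{equiv}.
\end{proof}

We turn to convergence inside the ultimate bound. Define
\begin{align*}
w={}&\big[u_d-M(q)\ddot q_d-C(q,\dot q_d)\dot q_d-\nabla U(q)\big]\\
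&+M(q)Dh(e)\dot e+C(q,\dot q_d)h(e)-C(q,\dot e)\big(\dot q_d-h(e)\big).
\end{align*}
The bracket is bounded, is Lipschitz in $q$, and vanishes at $q=q_d$. By \eqref{h}, there is an $\ell>0$, depending only on the bounds in (A1) and (A2), such that
\begin{equation}\label{ell}
\|w\|\le\ell\big(\|\dot e\|+\|h(e)\|\big)\qquad\text{for all } t,e,\dot e .
\end{equation}
Our gain condition is
\begin{equation}\label{gain}
k_p\ge k_d\ge16(\ell+1)\,m_2^2/m_1^2 .
\end{equation}
Put $\mu=4(\ell+1)/m_1$, and define the extrapolated error and a second energy function by
\begin{equation}\label{V}
s=\dot e+h(e)-\mu\zeta,\qquad
\mathcal V=\frac12\ip{s}{M(q)s}+\frac{k_p}2\|e\|^2+\frac{k_d\beta}2\|\zeta\|^2 .
\end{equation}
Since $\|s-\dot e\|\le\|e\|+\mu\|\zeta\|$, we have
\begin{equation}\label{VX}
c^{-1}X^2\le\mathcal V\le cX^2\qquad\text{whenever }\beta\ge1 .
\end{equation}

\begin{lemma}\label{inner}
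Assume \eqref{gain}, and let $\beta_1,B$ be as in Lemma \ref{ultimate}. There are constants $\beta^*\ge\beta_1$ and $\alpha>0$ such that, at every time at which $\beta\ge\beta^*$ and $X^2\le2B$,
\begin{equation}\label{dV}
\dot{\mathcal V}\le-2\alpha\mathcal V+\ip{s}{v-u_d}.
\end{equation}
\end{lemma}
\begin{proof}
Write $M=M(q)$, $C=C(q,\dot q)$ and $h=h(e)$. By \eqref{loop} and the definition of $w$,
\[
M\dot s+Cs=v-u_d+P-\mu C\zeta,\qquad P:=-k_pe-k_d\vartheta+w-\mu M(\dot e-\vartheta).
\]
By \eqref{skew}, the first term of $\mathcal V$ has derivative $\ip{s}{M\dot s+Cs}$. When the derivatives of the other two terms are added, $k_p\ip{e}{\dot e}$ and $k_d\ip{\vartheta}{\dot e}$ cancel. We obtain $\dot{\mathcal V}=\ip{s}{v-u_d}+D_0+D_1$, where
\begin{align*}
D_0&=-k_p\ip{h}{e}-k_d\|\vartheta\|^2-k_d\ip{h}{\vartheta}+\ip{\dot e+h}{w-\mu M(\dot e-\vartheta)},\\
D_1&=-\mu\ip{\zeta}{P}-\mu\ip{s}{C\zeta}+\tfrac12k_d\dot\beta\|\zeta\|^2 .
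\end{align*}
Let $a_1=\|\dot e\|$, $a_2=\|h\|$, $a_3=\|\vartheta\|$ and $\Sigma=a_1^2+a_2^2+a_3^2$. By \eqref{h} and \eqref{ell},
\[
D_0\le-(\mu m_1-2\ell)a_1^2-\Big(k_p-\frac{k_d}2-2\ell\Big)a_2^2-\frac{k_d}2a_3^2+\mu m_2(a_1a_2+a_1a_3+a_2a_3).
\]
Put $\Lambda=\mu m_2^2/m_1$, so that $\Lambda\ge\mu m_2\ge4(\ell+1)$ and $k_p\ge k_d\ge4\Lambda$. Young's inequality bounds the last term by $\frac12\mu m_1a_1^2+\frac32\Lambda(a_2^2+a_3^2)$. Hence
\[
D_0\le-2a_1^2-\Big(\frac\Lambda2-2\ell\Big)a_2^2-\frac\Lambda2a_3^2\le-2\Sigma .
\]
If $X^2\le2B$ and $\beta\ge1$, then $\|e\|\le\sqrt{1+2B}\,a_2$ and $\|C\|\le c$. It follows that $\|P\|+\|s\|\le c\sqrt\Sigma$ and $X^2\le c\Sigma$. Since $\|\zeta\|=a_3/\beta$, we get $D_1\le c\Sigma/\beta$. For $\beta^*$ large, therefore, $D_0+D_1\le-\Sigma$, and \eqref{dV} follows from \eqref{VX}.
\end{proof}

\begin{theorem}\label{main}
Assume (A1)--(A3) and \eqref{gain}, and let $v=u_d$. There are constants $\beta^*,K,\alpha>0$, depending only on $k_p,k_d$ and the bounds in (A1) and (A2), for which the following hold.
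\begin{itemize}
\item[(i)] If $\beta(t_0)\ge\beta^*$, every solution of \eqref{loop} satisfies
\begin{equation}\label{KL}
X(t)\le K\,X(t_0)\exp\Big(-\alpha\max\big\{0,\;t-t_0-KX(t_0)^2\big\}\Big),\qquad t\ge t_0 .
\end{equation}
In particular, for every constant $\beta\ge\beta^*$, the equilibrium $(e,\dot e,\zeta)=0$ is uniformly globally asymptotically stable and uniformly locally exponentially stable.
\item[(ii)] If $\beta(t)\to+\infty$, then $X(t)=\mathcal O(\exp(-\alpha t))$ for every solution, whatever the value of $\beta(t_0)$.
\end{itemize}
\end{theorem}
\begin{proof}
Take $\beta^*$ and $\alpha$ from Lemma \ref{inner}, and suppose that $\beta(t_0)\ge\beta^*$. If $X^2\le2B$ on $[t_1,+\infty)$, then \eqref{dV} and \eqref{VX} give
\begin{equation}\label{decay}
X(t)\le cX(t_1)\exp(-\alpha(t-t_1)),\qquad t\ge t_1 .
\end{equation}
If $X(t_0)\le1$, Lemma \ref{ultimate} allows the choice $t_1=t_0$. If $X(t_0)>1$, it allows $t_1=t_0+2BX(t_0)^2$, and it also gives $X(t)\le\sqrt{2B}\,X(t_0)$ for all $t\ge t_0$. In both cases \eqref{decay} yields \eqref{KL}. For (ii), apply (i) from a time at which $\beta\ge\beta^*$.
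\end{proof}

\begin{remark}
Nunes and Hsu \cite{NH} also proceed from a global bound to convergence, and normalized cross terms like those involving $h(e)$ are standard in robot control \cite{WRK,SK}. The new step is Lemma \ref{ultimate}. Viscous friction dissipates power of order $\|\dot q\|^2$, whereas a fixed filter dissipates only bounded power along a bounded motion, however fast that motion is. Step 1 shows that, up to a total derivative, the reference also supplies only bounded power, with a bound independent of $\beta$. Step 2 shows that a fast motion cannot keep $e$ close to $z$, so that the filter dissipates power of order at least $\beta^2$ on average. One fixed bandwidth therefore works at all energies.
\end{remark}

\section{The perturbed and adaptive cases}
We first allow an error $\epsilon(t)$ in the feedforward torque. It may come from an inexact model in \eqref{ud} or from an external load.

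\begin{theorem}\label{pert}
Assume (A1)--(A3) and \eqref{gain}. Let $v=u_d+\epsilon$, where $\epsilon$ is $C^1$ and $\|\epsilon\|,\|\dot\epsilon\|\le\bar\epsilon$. There are $\beta^*,K>0$, depending only on $k_p,k_d,\bar\epsilon$ and the bounds in (A1) and (A2), such that if $\sup_t\beta(t)>\beta^*$, then every solution of \eqref{loop} satisfies
\[
\limsup_{t\to+\infty}X(t)\le K\limsup_{t\to+\infty}\|\epsilon(t)\| .
\]
\end{theorem}
\begin{proof}
The signal $v$ is admissible. By Lemmas \ref{ultimate} and \ref{inner}, for all large $t$,
\[
\dot{\mathcal V}\le-2\alpha\mathcal V+\|s\|\|\epsilon\|\le-\alpha\mathcal V+c\|\epsilon\|^2 .
\]
Integrate this inequality and use \eqref{VX}.
\end{proof}

Next we treat unknown parameters. The left-hand side of \eqref{plant} is linear in the inertial parameters of a manipulator \cite{KSL}. Accordingly, assume that
\begin{equation}\label{regress}
u_d(t)=Y(t)\theta^*,\qquad \|\theta^*\|<R,
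\end{equation}
where $\theta^*\in\R^m$ is unknown, $R$ is known, and $Y(t)$ is a known $C^1$ matrix with $Y$ and $\dot Y$ bounded. We add a first-order multiplier $\eta\in\R^m$ driven by the extrapolated error \eqref{V}:
\begin{equation}\label{adapt}
v=R\,Y(t)h(\eta),\qquad \dot\eta=-Y(t)^Ts .
\end{equation}
Partial integration removes the velocity. Indeed, the equation for $\eta$ is equivalent to
\begin{equation}\label{impl}
\eta=\xi-Y^Te,\qquad \dot\xi=\dot Y^Te-Y^T\big(h(e)-\mu\zeta\big),
\end{equation}
which uses positions only.

\begin{theorem}\label{adaptive}
Assume (A1)--(A3), \eqref{gain} and \eqref{regress}. There is a $\beta^*>0$, depending only on $k_p,k_d,R$, the bounds in (A1) and (A2), and the bounds on $Y$ and $\dot Y$, with the following property. If $\sup_t\beta(t)>\beta^*$, then for every initial state $(q,\dot q,z,\xi)$ the solution of \eqref{loop}, \eqref{adapt} is global, $\eta$ is bounded, and $X(t)\to0$.
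\end{theorem}
\begin{proof}
Since $\|v\|\le R\|Y\|$, the proof of Proposition \ref{exist} bounds $(e,\dot e,\zeta)$ on bounded intervals, and then \eqref{impl} bounds $\xi$. So the solution is global. We may start at a time after which $\beta\ge\beta^*\ge1$.

To check \eqref{adm}, set $\chi=\eta+Y^T\zeta$ and $\Psi=R\big(S(\chi)-S(\eta)\big)$. Then $|\Psi|\le R\|Y\|\|\zeta\|$. Because $\dot e=\dot\zeta+\vartheta$,
\[
\dot\chi=\dot Y^T\zeta-Y^T\big(\vartheta+h(e)-\mu\zeta\big),\qquad\text{so}\qquad\|\dot\chi\|\le c(1+\|\vartheta\|).
\]
Moreover,
\[
\dot\Psi=R\ip{h(\chi)-h(\eta)}{\dot\chi}+R\ip{h(\eta)}{\dot Y^T\zeta}+\ip{v}{\dot\zeta}.
\]
Since $\|h(\chi)-h(\eta)\|\le\|Y\|\|\zeta\|$, condition \eqref{adm} holds with a constant $c_v$ that depends only on $R$, $\mu$ and the bounds on $Y$ and $\dot Y$.

Take $\beta^*$ from Lemma \ref{inner} for this $c_v$. By Lemma \ref{ultimate}, \eqref{dV} holds for all large $t$. Define
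\[
\mathcal W=R\,S(\eta)-\ip{\theta^*}{\eta}\ge(R-\|\theta^*\|)\|\eta\| .
\]
Then $\dot{\mathcal W}=-\ip{Rh(\eta)-\theta^*}{Y^Ts}=-\ip{s}{v-u_d}$, which cancels the last term of \eqref{dV}. Thus $\frac d{dt}(\mathcal V+\mathcal W)\le-2\alpha\mathcal V$ for large $t$. It follows that $\eta$ is bounded and $\mathcal V$ is integrable. By \eqref{dV}, $\dot{\mathcal V}$ is bounded above. A nonnegative integrable function whose derivative is bounded above tends to zero, so $X(t)\to0$.
\end{proof}

\begin{remark}
Regressors evaluated along the reference go back to Sadegh and Horowitz \cite{SH}, and update laws implemented by partial integration appear in \cite{ZDQD}. In Theorem \ref{adaptive}, unlike in \cite{ZDQD}, the filter and the stabilizing feedback are linear, and they are time-invariant when $\beta$ is constant. The only nonlinear part of the control is the bounded term $v$.
\end{remark}

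\section{Counterexamples}
Let $n=2$, $U=0$ and $t_0=0$. Write $(r,\psi)$ for the polar coordinates of $q$, and put
\[
q^\perp=(-q_2,q_1),\qquad \Theta=\psi+r-1,\qquad g(r)=1+(r-1)^2 .
\]
The quadratic form $\dot r^2+g(r)\dot\Theta^2$ defines a smooth positive definite matrix $M_0(q)$ for $q\ne0$. Let $\sigma(r)\in[0,1]$ be smooth, equal to $1$ on $[\frac13,\frac53]$ and equal to $0$ outside $(\frac14,2)$. Set
\begin{equation}\label{example}
M=\sigma M_0+(1-\sigma)I .
\end{equation}
This matrix is smooth and equals $I$ outside a compact set, so (A1) holds.

On the annulus $\mathcal A=\{\frac12\le r\le\frac32\}$ we use the coordinates $(r,\Theta)$, in which $\partial_\Theta q=q^\perp$. With the angular momentum $J=g(r)\dot\Theta$, equation \eqref{plant} becomes
\begin{equation}\label{polar}
\ddot r=\frac{(r-1)J^2}{g(r)^2}+\ip{u}{\partial_rq},\qquad \dot J=\ip{u}{q^\perp}.
\end{equation}
The next lemma shows that a positive mean torque on the unit circle produces an unbounded solution. Its last step is a shooting argument in the manner of Wa\.zewski \cite{Waz}.

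\begin{lemma}\label{trap}
Couple \eqref{plant}, \eqref{example} with $u=f_1(q,y)$, $\dot y=f_2(q,y)$, $y(0)=y_0$, where $f_1,f_2$ are smooth. Suppose that there are a compact set $\mathcal K$ and a number $\tau_0>0$ such that $y$ stays in $\mathcal K$ as long as $q$ stays in $\mathcal A$, and
\[
\bar\tau(y):=\frac1{2\pi}\int_0^{2\pi}\ip{f_1(q,y)}{q^\perp}\big|_{r=1}\,d\Theta\ge2\tau_0\qquad\text{for all }y\in\mathcal K .
\]
Then some solution satisfies $q(t)\in\mathcal A$ for all $t\ge0$ and $\liminf_{t\to+\infty}\|\dot q(t)\|/t>0$.
\end{lemma}
\begin{proof}
Write $\tau(r,\Theta,y)=\ip{f_1(q,y)}{q^\perp}$ and
\[
A(\Theta,y)=\int_0^\Theta\big(\tau(1,\Theta',y)-\bar\tau(y)\big)\,d\Theta',\qquad \tilde J=J-\frac{A(\Theta,y)}J .
\]
The function $A$ is smooth and $2\pi$-periodic in $\Theta$. By \eqref{polar}, uniformly for $q\in\mathcal A$, $y\in\mathcal K$ and $J\ge1$,
\[
\dot{\tilde J}=\tau(r,\Theta,y)-\frac{\tau(1,\Theta,y)-\bar\tau(y)}{g(r)}-\frac{\ip{\nabla_yA}{f_2}}J+\frac{A\tau}{J^2}
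=\bar\tau(y)+\mathcal O\Big(|r-1|+\frac1J\Big).
\]
Choose first $\rho\in(0,\frac12]$ small and then $J_*$ large, so that for $|r-1|\le\rho$, $y\in\mathcal K$ and $J\ge J_*$ we have $\dot{\tilde J}\ge\tau_0$, $|\tilde J-J|\le1$ and
\begin{equation}\label{convex}
(r-1)\ddot r>0\qquad\text{if }|r-1|=\rho .
\end{equation}
The last requirement can be met by the first equation of \eqref{polar}.

Consider the initial data $r=r_0$, $\dot r=0$, $\Theta=0$, $J=J_*+3$, with $|r_0-1|<\rho$. As long as $|r-1|\le\rho$ and $J\ge J_*$, we have
\begin{equation}\label{grow}
J(t)\ge J_*+1+\tau_0t .
\end{equation}
Hence \eqref{grow} holds up to the first time at which $|r-1|=\rho$. If there is such a time, then $\dot r\ne0$ there. Otherwise \eqref{convex} would make it a strict local minimum of $|r-1|$, although $|r-1|<\rho$ at all earlier times.

Let $I_\pm$ be the set of those $r_0\in(1-\rho,1+\rho)$ for which this time exists and $r=1\pm\rho$ at it. The two sets are disjoint, and they are open because the crossings are transversal. By \eqref{convex}, the solutions with $r_0=1\pm\rho$ leave $\{|r-1|\le\rho\}$ at once. By continuous dependence, $I_\pm$ therefore contains all $r_0$ close enough to $1\pm\rho$. Since an interval is connected, some $r_0$ lies in neither set. Its solution stays in $\mathcal A$, is global because $u$ is bounded, and satisfies \eqref{grow} for all $t$. Finally, $|J|$ is at most a constant multiple of $\|\dot q\|$ on $\mathcal A$.
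\end{proof}

\begin{theorem}\label{negative}
Consider \eqref{plant}, \eqref{example} with the controller \eqref{ctrl}. Let $k_p,k_d,\beta$ be arbitrary positive constants and let $0<\varepsilon\le\frac18$.
\begin{itemize}
\item[(i)] If $q_d(t)=\varepsilon(\cos t,\sin t)$ and $v$ is given by \eqref{vL}, then some solution satisfies
\begin{equation}\label{diverge}
\|e(t)\|\ge\tfrac14\ \text{ for all }t\ge0,\qquad \liminf_{t\to+\infty}\|\dot e(t)\|/t>0 .
\end{equation}
\item[(ii)] There is a smooth reference with $\|q_d\|,\|\dot q_d\|,\|\ddot q_d\|\le6\varepsilon$ for which some solution with $v=u_d$ satisfies \eqref{diverge}.
\item[(iii)] If $q_d\equiv0$ and $v=u_d=0$, there are $c'>0$ and solutions with $X(0)$ arbitrarily large such that $\|e(t)\|\ge\frac12$ for $0\le t\le c'X(0)^2$.
\end{itemize}
\end{theorem}
\begin{proof}
We take $z(0)=0$, and in each case we shall have $\|q_d\|<\frac14$. While $q\in\mathcal A$, it follows that $\frac14\le\|e\|\le2$, and $\dot z=\beta(e-z)$ gives $\|z\|\le2$. Put $y=(q_d,\dot q_d,z)$. The feedback $-k_pe-k_d\vartheta$ is the sum of $-(k_p+k_d\beta)q$ and a function of $y$, so it contributes nothing to $\bar\tau$.

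(i) The reference solves $\ddot q_d=-q_d$, so the closed loop has the form required in Lemma \ref{trap}, with $\mathcal K=\{\|q_d\|=\|\dot q_d\|=\varepsilon,\ \|z\|\le2\}$. On $\mathcal A$ we have $J=\ip{\omega(q)}{\dot q}$, where
\[
\omega(q)=g(r)\nabla\Theta=g(r)\Big(\frac{q^\perp}{r^2}+\frac qr\Big).
\]
The identity $\dot J=\ip{M(q)\ddot q+C(q,\dot q)\dot q}{q^\perp}$ holds along every curve in $\mathcal A$. Applying it to a curve through $q$ with velocity $\dot q_d$ and acceleration $\ddot q_d$ gives
\[
\ip{v}{q^\perp}=\ip{\omega(q)}{\ddot q_d}+\ip{D\omega(q)\dot q_d}{\dot q_d}.
\]
The field $\omega$ commutes with rotations. Hence, on the unit circle, the first term has mean zero and the second has mean $\frac12\|\dot q_d\|^2\operatorname{div}\omega$. Now $\operatorname{div}\omega=(rg(r))'/r$, which equals $1$ at $r=1$. Thus $\bar\tau=\varepsilon^2/2$ on $\mathcal K$, and Lemma \ref{trap} gives \eqref{diverge}.

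(ii) We generate the reference together with the solution, by
\[
\ddot q_d+2\dot q_d+q_d=\varepsilon q^\perp,\qquad q_d(0)=\dot q_d(0)=0 .
\]
With $b=q_d+\dot q_d$, this reads $\dot b=-b+\varepsilon q^\perp$ and $\dot q_d=-q_d+b$. While $q\in\mathcal A$ we therefore have $\|b\|,\|q_d\|\le\frac32\varepsilon$. These bounds and $\|z\|\le2$ define $\mathcal K$, and they imply $\|\dot q_d\|\le3\varepsilon$ and $\|\ddot q_d\|\le6\varepsilon$. Take $v=\varepsilon q^\perp-2\dot q_d-q_d$. Then $\bar\tau=\varepsilon$, and Lemma \ref{trap} yields a solution satisfying \eqref{diverge}. Regard its component $q_d(t)$ as a prescribed reference. Since $M=I$ for $r\le\frac14$, we have $u_d=\ddot q_d=v$, as required.

(iii) The function $T+\frac{k_p}2\|e\|^2+\frac{k_d\beta}2\|\zeta\|^2$ has derivative $-k_d\|\vartheta\|^2$. While $q\in\mathcal A$, the quantities $e,\zeta,\vartheta,u$ are bounded, so $T(t)\ge T(0)-L(1+t)$ for a constant $L=L(k_p,k_d,\beta)$. Fix a large $T_0$ and let $t_1=T_0/(4L)$. Consider the data $r=r_0\in(\frac12,\frac32)$, $\dot r=0$, $\Theta=0$, $J>0$, $T=T_0$. Then $T\ge T_0/2$ for $t\le t_1$, as long as $q\in\mathcal A$. At a boundary point of $\mathcal A$ with $\dot r=0$ we thus have $J^2=2g(r)T\ge T_0$, and \eqref{polar} gives $(r-1)\ddot r>0$. Repeat the shooting argument of Lemma \ref{trap} with $\rho=\frac12$, counting only exits strictly before $t_1$. It gives a solution that stays in $\mathcal A$ on $[0,t_1]$. Since $X(0)^2$ is comparable to $T_0$, the claim follows.
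\end{proof}

\begin{remark}
The system \eqref{example} has a uniformly positive and bounded inertia matrix, a Coriolis matrix of linear growth, and the skew-symmetry property. The reference in (i) is smooth, periodic and arbitrarily small. Part (i) therefore contradicts the global stability statement of \cite{Loria13}, whatever condition is imposed on the gains. The term \eqref{vL} is bounded but is not a gradient in $q$, so it can do positive work on each turn of a closed path, and the number of turns per unit time grows with the speed. The torque $u_d(t)$ does not depend on $q$ and has no such circulation. We do not claim that \eqref{example} is the inertia matrix of a serial arm.
\end{remark}

\begin{remark}
By part (ii), Theorem \ref{main} fails if (A2) is weakened to bounds on $q_d,\dot q_d,\ddot q_d$ alone. By part (iii), for constant $\beta$ the delay of order $X(t_0)^2$ in \eqref{KL} is optimal over the class (A1). In particular, the conclusion cannot be strengthened to global exponential stability.
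\end{remark}

\section{Conclusions}
A linear first-order position feedback with a precomputed feedforward torque achieves uniform global asymptotic tracking for every lossless system satisfying (A1) and every reference satisfying (A2). Neither friction nor a model-based observer is needed. The proof rests on an ultimate bound that is independent of the filter bandwidth. The same bound yields robustness to feedforward errors and global adaptive tracking. If the feedforward is evaluated at the measured position instead of the desired one, global stability can fail for every choice of gains.

\end{document}
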